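# Degree gaps for multipliers: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingram proved that, in a one-parameter family of polynomials with infinitely many post-critically finite members, a nonzero multiplier has degree at least the critical height. His proof rests on a deep theorem of Favre and Gauthier. We give a short self-contained proof that quotes no equidistribution or rigidity theorem. It also improves the bound by a factor equal to the period.

## 1. Introduction

Let $X$ be a smooth irreducible projective complex curve, and let $f\in\mathbb C(X)[z]$ have degree $d\ge2$. For $v\in X$ put $|a|_v=e^{-\operatorname{ord}_v a}$, extended to the algebraic closure of $\mathbb C(X)$. The *critical height* of $f$ is
$$h_{\rm crit}(f)=\sum_{v\in X}\ \max_{f'(c)=0}\ \lim_{n\to\infty}d^{-n}\log^+|f^n(c)|_v .$$
A polynomial is *post-critically finite* (PCF) if all its critical orbits are finite.

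**Theorem.** *Suppose that $f_t$ is PCF for infinitely many $t\in X$. Let $P\in\mathbb C(X)$ be a point of period $k$ for $f$, with multiplier $\lambda=(f^k)'(P)$. Then either $\lambda=0$ identically, or*
$$\deg\lambda\ \ge\ k\,h_{\rm crit}(f).$$
*In particular, $\deg\lambda<h_{\rm crit}(f)$ implies $\lambda=0$.*

**Previous work.** The last sentence is the main theorem of Ingram [I2]. It generalizes results on cubic polynomials with a constant multiplier, due to Baker and DeMarco [BD] and to Favre and Gauthier [FG1].

Ingram's proof is the only one I know. It starts from the theorem of Favre and Gauthier [FG2] that the escape rates of the critical points in such a family are proportional. It then reduces to a fixed point and applies two non-archimedean lemmas and a global height inequality.

Most of the difficulty lies in the proportionality. In [FG2] it is obtained from three results:

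- a continuity theorem for Green functions at the punctures of the curve;
- the arithmetic equidistribution theorem of Thuillier and Yuan;
- a rigidity theorem for smooth bifurcation loci, which builds on work of Tan Lei, Zdunik, and Eremenko–van Strien.

The first two give proportional bifurcation measures. They can now be replaced by Yuan and Zhang's equidistribution theorem on quasi-projective varieties, as in Ji and Xie [JX, §2]. The third passes from measures to escape rates, a step described in [JX, §1.4] as hard in general.

**What is new.** We use none of these results.

1. Ingram's reduction and height estimates are replaced by a direct count of the zeros of $\lambda$ (§3). This also gives the factor $k$. A reader who grants the proportionality, as Ingram does, can stop there.
2. The continuity and equidistribution theorems are replaced by one determinant and Lagrange interpolation (Lemma 1 and §5).
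3. The rigidity theorem is replaced by a normal-families argument (Lemma 2).

Beyond basic facts about curves, subharmonic functions and polynomial iteration, we need only the Nullstellensatz, Cramer's rule, and the fact that a nonzero algebraic integer has norm of modulus at least $1$.

**Sources of ideas.** Comparing first the measures and then their potentials is the plan of [BD]. The estimates in §2 follow [I1] and are reproved here. Playing a determinant against integrality goes back to Fekete, and determinants built from iterates appear in work of Baker and of Looper (see [L]). Lemma 1 is a relative of the equidistribution theorem for Fekete points [BBW], which is approached through Lagrange interpolation in [LO]. The second half of Lemma 2 adapts the usual argument for the distribution of parameters with a periodic critical point (see [DF]).

## 2. The normal form

We write $\|\cdot\|$ for the maximum norm. For $c=(c_1,\dots,c_{d-1})$ put
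$$f_c(z)=d\int_0^z(w-c_1)\cdots(w-c_{d-1})\,dw,\qquad M=\max(1,\|c\|).$$
This is the monic polynomial that fixes $0$ and has critical points $c_i$. It is a form of degree $d$ in $(z,c)$ with rational coefficients.

The forms $f_c(c_i)$ vanish simultaneously only at $c=0$. Indeed, if every critical point is a root and there are $s$ distinct roots, then counting critical points gives $d-1=d-s$, so $f_c=z^d$. By the Nullstellensatz, a power of each $c_j$ is a combination of the $f_c(c_i)$ whose coefficients are forms over $\mathbb Q$.

By this and the triangle inequality, for each place $p\le\infty$ of $\mathbb Q$ there is a constant $A=A_p\ge1$, equal to $1$ for all but finitely many $p$, such that over $\mathbb C_p$
$$|f_c(z)|\le A\max(|z|,M)^d,\qquad |f_c(z)|\ge \frac{|z|^d}{A}\ \text{ if } |z|>AM,\qquad \max_i|f_c(c_i)|\ge\frac{\|c\|^d}{A}. \tag{1}$$
In particular, *every bounded orbit lies in the disc $|z|\le AM$.*

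If $f_c$ is PCF, it follows that $\|c\|^d\le A^2M$. So $M\le A^2$, and the critical orbits lie in $|z|\le A^3$. Automorphisms of $\mathbb C$ preserve the PCF property and can make a transcendental number arbitrarily large, so $c$ is algebraic. Choose an integer $q\ge1$ with $|q|_p\le A_p^{-3}$ for all primes $p$. Then:

$(*)$ *If $y$ lies in a critical orbit of a PCF polynomial $f_c$, then $qy$ is an algebraic integer, and all its conjugates have modulus at most $qA_\infty^3$.*

From now on we work over $\mathbb C$, with $A=A_\infty$. Recall the escape rate
$$g_c(z)=\lim_{n\to\infty} d^{-n}\log^+|f_c^n(z)|.$$
The limit is locally uniform in $(c,z)$. It is plurisubharmonic, is pluriharmonic where positive, and vanishes exactly when the orbit of $z$ is bounded. Iterating (1) gives
$$g_c(z)\le\log\max(|z|,M)+\log A,\qquad g_c(z)\ge\log|z|-\log A\ \text{ if }|z|>AM. \tag{2}$$
Put $G_i(c)=g_c(c_i)$, so that $d\,G_i(c)=g_c(f_c(c_i))$. In §§4–5 we prove the following form of Favre and Gauthier's proportionality.

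**Proposition.** *Let $C\subset\mathbb C^{d-1}$ be an irreducible algebraic curve containing infinitely many $c$ with $f_c$ PCF. Then, after renumbering, $G_1\ge G_i$ on $C$ for all $i$.*

## 3. Proof of the Theorem: counting zeros

Both $\deg\lambda$ and $h_{\rm crit}(f)$ are invariant under affine conjugation. Under a finite cover of $X$, both are multiplied by the degree of the cover. So we may assume that $f=f_c$ with $c_i\in\mathbb C(X)$.

Let $S\subset X$ be the set of poles of the $c_i$, and let $b_v$ be the largest order of their poles at $v\in S$. Since $f^n(c_i)$ is a form of degree $d^n$ in $c$,
$$h_{\rm crit}(f)\le\sum_{v\in S}b_v .$$
If $c$ is constant there is nothing to prove. Otherwise the Proposition applies to the closure of the image of $c$, and we may assume $G_1\ge G_i$ for all $i$.

The points $P_j=f^j(P)$ are periodic, so $|P_j|\le AM$. In particular they have no poles outside $S$.

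Let $t$ tend to a point $v\in S$, so that $M\to\infty$. By (1), at each such $t$ some $i$ satisfies $|f(c_i)|\ge M^d/A>AM$. By (2),
$$d\log M-2\log A\ \le\ d\,G_i\ \le\ d\,G_1\ \le\ \log\max(|f(c_1)|,M)+\log A .$$
Thus $|f(c_1)|\gg M^d$, whereas $|f(P_j)|\le AM$. Since $|f'|\ll M^{d-1}$ on the disc $|z|\le AM$,
$$M^d\ll|f(c_1)-f(P_j)|\ll M^{d-1}|c_1-P_j| .$$
So $P_j-c_1$ has a pole of order at least $b_v$ at every $v\in S$. It therefore has at least $\sum b_v\ge h_{\rm crit}(f)$ zeros, counted with multiplicity, and all of them lie outside $S$. Finally,
$$\lambda=d^k\prod_{j=0}^{k-1}\prod_{i=1}^{d-1}(P_j-c_i),$$
and no factor has a pole outside $S$. Hence $\lambda$, if nonzero, has at least $k\,h_{\rm crit}(f)$ zeros. ∎

## 4. Two lemmas

Write $[t]$ for the unit mass at $t$, and normalize the Laplacian so that $\Delta\log|\zeta|=[0]$.

**Lemma 1.** *Let $Y$ be a Riemann surface. For each $m$ in a sequence tending to infinity, let $\phi=(\phi_1,\dots,\phi_m):Y\to\mathbb C^m$ be holomorphic and let $t_1,\dots,t_m\in Y$, all depending on $m$. Suppose that*

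- (a) *$\frac1m\log\|\phi\|\to G$ locally uniformly;*
- (b) *$\max_{a,j}|\phi_a(t_j)|\le e^{o(m)}$ and $|\det(\phi_a(t_j))|\ge e^{-o(m^2)}$;*
- (c) *$\frac1m\sum_j[t_j]\to\nu$ weakly.*

*Then $\Delta G\ge\nu$.*

*Proof.* We will replace the $\phi_a$ by functions of about the same size that vanish at almost all the $t_j$.

By (b), there are positive numbers $\varepsilon=\varepsilon_m\to0$ such that all minors of the matrix $(\phi_a(t_j))$ have modulus at most $e^{\varepsilon^2m^2}$, and its determinant has modulus at least $e^{-\varepsilon^2m^2}$. Among square submatrices $B$ of all sizes $s$, choose one that maximizes $e^{\varepsilon ms}|\det B|$. Comparison with the whole matrix gives $s\ge(1-2\varepsilon)m$. Comparison with the submatrices of $B$ of size $s-1$ shows, by Cramer's rule, that the entries of $B^{-1}$ have modulus at most $e^{\varepsilon m}$.

Renumber so that $B$ involves $t_1,\dots,t_s$. Applying $B^{-1}$ to the functions $\phi_a$ involved in $B$ gives holomorphic functions $\ell_1,\dots,\ell_s$ with $|\ell_j|\le e^{o(m)}\|\phi\|$. The function $\ell_j$ equals $1$ at $t_j$ and vanishes at the other points among $t_1,\dots,t_s$. Therefore, for $1\le a\le m$,
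$$\phi_a=\rho_a+\sum_{j\le s}\phi_a(t_j)\,\ell_j, \tag{3}$$
where $\rho_a$ vanishes at $t_1,\dots,t_s$ and $|\rho_a|\le e^{o(m)}\|\phi\|$.

Fix a relatively compact coordinate disc $U=\{|\zeta|<1\}$. For $j\le s$ put $\tau_j=\zeta-\zeta(t_j)$ if $t_j\in U$, and $\tau_j=1$ otherwise. On $U$ define
$$F=\max_{a\le m,\ j\le s}\max\big(|\rho_a|,\,|\tau_j\ell_j|\big),\qquad T=\frac1m\sum_{j\le s}\frac1{|\tau_j|}.$$
The points $t_1,\dots,t_s$ are distinct, and every $\rho_a$ and every $\tau_j\ell_j$ vanishes at those lying in $U$. So $\log F-\sum_j\log|\tau_j|$ is subharmonic, that is,
$$\Delta\log F\ge\sum_{j\le s}[t_j]\quad\text{on }U. \tag{4}$$
The upper bounds above and (3) give
$$e^{-o(m)}F\le\|\phi\|\le e^{o(m)}(1+T)F .$$
Now $0\le\log(1+T)\le T$, and $T$ is bounded in $L^1(U)$ because $1/|\zeta|$ is locally integrable. By (a), $\frac1m\log F\to G$ in $L^1(U)$. Divide (4) by $m$ and pass to the limit, using (c) and $s/m\to1$. ∎

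For the rest of the proof, $Y$ is the normalization of the affine curve $C$ in the Proposition. We regard $c_i$, $f^n(c_i)=f_c^n(c_i)$ and $G_i$ as functions on $Y$.

**Lemma 2.** *Let $U\subset Y$ be a disc. If $G_i$ is harmonic on a dense open set $U'\subset U$ with finitely many components, then $G_i$ is harmonic on $U$.*

*Proof.* Write $G=G_i$ and $x_n=f^n(c_i)$. We may assume $G\not\equiv0$ on $U$. Let $Z$ be the set of $t\in U$ for which $c_i(t)$ is periodic. We first show that $Z$ is finite.

Suppose that $c_i$ has exact period $p$ at $t_0\in Z$. Its cycle is superattracting, so for all $t$ near $t_0$ the orbit of $c_i(t)$ converges to a cycle of exact period $p$. This neighbourhood of $t_0$ meets a component $\Omega$ of $U'$. By the minimum principle $G=0$ on $\Omega$, so $|x_n|\le AM$ there. By Vitali's theorem, $p$ is the least positive integer such that $x_{n+p}-x_n\to0$ on $\Omega$.

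Thus $\Omega$ determines $p$, and only finitely many periods occur. Each $x_p-x_0$ is a nonzero rational function, since $G\not\equiv0$. Hence $Z$ is finite.

On the connected set $U\setminus Z$, the functions $d^{-n}\log|x_n-x_0|$, $n\ge1$, are harmonic and locally uniformly bounded above. They converge to $G$ on the nonempty open set where $G>0$. By Harnack's theorem and the identity principle, they converge on all of $U\setminus Z$ to a harmonic function $H$.

If $t\in U\setminus Z$ and $G(t)=0$, then $H(t)\le0$. Strict inequality would force $x_n(t)\to x_0(t)$. Then $c_i(t)$ would be fixed, contrary to $t\notin Z$. So $G=H$ on $U\setminus Z$. Since $G$ is continuous, the finite set $Z$ is removable. ∎

## 5. Proof of the Proposition

Let $E\subset Y$ be the infinite set of PCF parameters. By §2, its image in $C$ is bounded and consists of algebraic points. Hence $C$ and the finite map $Y\to C$ are defined over a number field $K\subset\mathbb C$. The set $E$ is relatively compact in $Y$ and stable under $\operatorname{Gal}(\overline{\mathbb Q}/K)$.

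**Step 1: masses.** Let $r_{i,n}=O(d^n)$ be the degree of the rational function $f^n(c_i)$ on $Y$. Restrict $n$ to a subsequence along which $r_{i,n}/d^n\to\delta_i$ for every $i$.

The measure $\Delta\log^+|f^n(c_i)|$ is the pull-back of the uniform probability measure on the unit circle, so it has mass $r_{i,n}$. Hence $\Delta G_i$ has mass at most $\delta_i$.

If $\delta_i=0$, then $G_i$ is harmonic, nonnegative and zero on $E$, so $G_i\equiv0$. It therefore suffices to treat the indices in $I=\{i:\delta_i>0\}$, and we may assume that $I$ is nonempty.

**Step 2: the measures $\Delta G_i/\delta_i$, $i\in I$, coincide.** Take $n$ large. For $i\in I$ write $x=f^n(c_i)$ and $r=r_{i,n}$. The field $\mathbb C(Y)=\mathbb C(c)$ has degree $r$ over $\mathbb C(x)$. So it has a basis $\omega_1=1,\omega_2,\dots,\omega_r$ over $\mathbb C(x)$ consisting of monomials in $c$.

Choose a multiple $m$ of $n\prod_{i\in I}r_{i,n}$ so large that these monomials have degree at most $m/n$, for all $i\in I$. Put $L=m/n+m/r$, which is $o(m)$ as $n\to\infty$. Let $\phi^{(i)}$ be the list of the $m$ functions
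$$q^L\,\omega_a\,x^b\qquad(1\le a\le r,\quad 0\le b<m/r).$$
They are linearly independent over $\mathbb C$. Since $1\le\|\omega\|\le M^{m/n}$ and $r/m\le1/n$,
$$\frac1m\log\|\phi^{(i)}\|=\frac{L\log q+\log\|\omega\|}{m}+\Big(1-\frac rm\Big)\frac{\log^+|x|}{r}\ \longrightarrow\ \frac{G_i}{\delta_i}$$
locally uniformly.

Each $\omega_ax^b$ is a product of at most $L$ points of critical orbits. By $(*)$, the entries of $\phi^{(i)}$ take values on $E$ that are algebraic integers, with all conjugates bounded by $(qA^3)^L=e^{o(m)}$. Consequently the values on $E^m$ of
$$W_i(t_1,\dots,t_m)=\det\big(\phi^{(i)}(t_1),\dots,\phi^{(i)}(t_m)\big)$$
are algebraic integers, with all conjugates bounded by $m!\,(qA^3)^{Lm}=e^{o(m^2)}$.

By linear independence, $W=\prod_{i\in I}W_i$ is a nonzero regular function on the irreducible variety $Y^m$. Since $E$ is infinite, $E^m$ is Zariski dense, so $W(\mathbf t)\ne0$ for some $\mathbf t\in E^m$.

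The product of $|\sigma W(\mathbf t)|$ over all complex embeddings $\sigma$ of $K(\mathbf t)$ is at least $1$. Each factor is at most $e^{o(m^2)}$, and a proportion $1/[K:\mathbb Q]$ of the embeddings are the identity on $K$. One of the latter therefore satisfies
$$|W(\sigma\mathbf t)|=|\sigma W(\mathbf t)|\ge e^{-o(m^2)}.$$
Replace $\mathbf t$ by $\sigma\mathbf t\in E^m$. The upper bounds on the factors of $W$ then give
$$|W_i(\mathbf t)|\ge e^{-o(m^2)}\qquad\text{for every }i\in I .$$

As $E$ is relatively compact, the measures $\frac1m\sum_j[t_j]$ converge along a subsequence to a probability measure $\nu$ on $Y$. Lemma 1 gives $\Delta G_i/\delta_i\ge\nu$. The left side has mass at most $1$, so
$$\Delta G_i/\delta_i=\nu\qquad(i\in I).$$

**Step 3: the functions $G_i/\delta_i$, $i\in I$, coincide.** For $i,j\in I$, the function $u=G_i/\delta_i-G_j/\delta_j$ is harmonic on $Y$ by Step 2. Near a point where $u\ne0$, one of $G_i,G_j$ is positive, hence harmonic, and so both are harmonic.

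Take $t_0\in\operatorname{supp}\nu$. Then $u(t_0)=0$. If $u\not\equiv0$, there is a coordinate disc $U$ centred at $t_0$ on which $u=\operatorname{Re}\zeta^l$ for some $l\ge1$. So $G_i$ is harmonic on the $2l$ open sectors of $U$ where $u\neq0$. By Lemma 2 it is harmonic on $U$, which contradicts $t_0\in\operatorname{supp}\nu$.

Hence $u\equiv0$. Renumbering so that $\delta_1$ is the largest of the $\delta_i$, we get $G_1\ge G_i$ for all $i$. This proves the Proposition and completes the proof of the Theorem. ∎

## 6. Sharpness

These two examples are not used in the proof.

*Equality holds for every period when $f=z^2+t$.* Work on a cover of the $t$-line where a point $P$ of period $k$ is defined. Then $h_{\rm crit}(f)=\frac12\deg t$. Each $P_j$ has the same poles as $t$, with half the order. So $\lambda=2^k\prod_jP_j$ has degree $k\,h_{\rm crit}(f)$. This also shows that the upper bound $\deg\lambda\le(d-1)h_{\rm crit}(f)$ in [I2, Proposition 4] should be read as a statement about fixed points.

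*Equality holds for a fixed point in every degree.* Take $f=(d-1)z^d-dtz^{d-1}$ over the $P$-line, where $dtP^{d-2}=(d-1)P^{d-1}-1$. By [I2, Remark 5], this family has infinitely many PCF members and $h_{\rm crit}(f)=d-1$. The multiplier of the fixed point $P$ is
$$\lambda=d(d-1)P^{d-2}(P-t)=(d-1)(P^{d-1}+1).$$
Its degree is $d-1$, rather than the value $2d-3$ given there.
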